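\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}

\begin{document}

\title[Three-bubble nodal solutions in the ball]{A short proof of the existence
and profile of three-bubble nodal solutions in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$
-\Delta u=|u|^{2^*-2-\eps}u\ \text{ in }\cB,\qquad u=0\ \text{ on }\pa\cB,
$$
in the unit ball of $\R^N$, $N\ge3$, for small $\eps>0$. Bartsch, D'Aprile and
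Pistoia found two solutions with one positive and two negative bubbles, exactly
one of which has a normal derivative that changes sign. We give a simpler proof.
At the radius $1/\sqrt3$ the equations for the concentration rates have an
explicit solution, and this single point separates the two solutions and decides
both profiles, in all dimensions at once. We also correct two rates and a
labelling in the original statement.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{intro}

This note deals with sign-changing solutions of
\begin{equation}\label{pb}
-\Delta u=|u|^{2^*-2-\eps}u\ \text{ in }\cB,\qquad u=0\ \text{ on }\pa\cB,
\end{equation}
where $\cB$ is the open unit ball of $\R^N$, $N\ge3$, $2^*=\frac{2N}{N-2}$, and
$\eps>0$ is small.

For $\eps=0$ the only solution is zero, by Poho\v{z}aev's identity \cite{Po}.
The blow-up of positive solutions as $\eps\to0^+$ was described, in general
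domains, in \cite{BP,Han,BLR}. Solutions with bubbles of both signs were built
at distinct points in \cite{BMP,BDP2} and on top of each other in \cite{PW}.

In \cite{BDP} Bartsch, D'Aprile and Pistoia obtained two solutions of \eqref{pb}
with a positive bubble at the centre and two antipodal negative bubbles. They
quote a finite-dimensional reduction and then study the reduced energy. This
takes a Hessian computation and four inequalities at the radii $\frac12$ and
$\frac{\sqrt5-1}2$. Each inequality is proved by estimates for large $N$ and by
separate checks for small $N$.

More recently Rago, Vaira and Wu \cite{RVW}, starting from the same reduction,
showed that this energy has exactly two critical points, both nondegenerate.
They also treated negative bubbles at the vertices of a regular polygon.
Pistoia, Rago and Vaira \cite{PRV} studied these configurations for the
Brezis--Nirenberg problem, through the sign changes of one explicit function of
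the radius.

Our aim is a simpler proof of the theorem of \cite{BDP}. Throughout, $n:=N-2$.
The bubbles
$$
U_{\delta,\xi}(x)=\alpha_N\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{n/2},
\qquad \alpha_N=(Nn)^{n/4},
$$
solve $-\Delta U=U^{2^*-1}$ in $\R^N$. We denote by $PU$ the function in
$H^1_0(\cB)$ with $\Delta PU=\Delta U$, and we set
$$
r_\eps:=\eps|\log\eps|+\eps^{\frac{N+2}{2(N-2)}}.
$$

\begin{theorem}\label{main}
Let $N\ge3$. For all small $\eps>0$ problem \eqref{pb} has solutions
$\pm u_{1,\eps}$, $\pm u_{2,\eps}$ such that the following holds as $\eps\to0$.

a) Each $u_{i,\eps}$ is nonradial, is even in every variable, and satisfies
$$
u_{i,\eps}=PU_{\gamma_{i,\eps},0}-PU_{\delta_{i,\eps},\xi_{i,\eps}}
-PU_{\delta_{i,\eps},-\xi_{i,\eps}}+O(r_\eps)\quad\text{in }H^1_0(\cB).
$$

b) The ratios $\gamma_{i,\eps}^{N-2}/\eps$ and $\delta_{i,\eps}^{N-2}/\eps$ have
finite positive limits. Thus $u_{i,\eps}$ blows up positively at $0$ and
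negatively at $\pm\xi_{i,\eps}$.

c) $|\xi_{i,\eps}|\to\rho_i$, where $0<\rho_1<1/\sqrt3<\rho_2<1$.

d) On $\pa\cB$ the exterior normal derivative $\pa_\nu u_{1,\eps}$ is strictly
positive, while $\pa_\nu u_{2,\eps}$ takes both signs.
\end{theorem}

\begin{remark}\label{corr}
This is Theorem 1.1 of \cite{BDP} (arXiv version) with three corrections. They
are necessary, as we show in Lemma~\ref{sign} and Remark~\ref{sharp}.

a) The remainder is printed there as $O(\eps)$, which is impossible in every
dimension. Its exact order for our solutions is $r_\eps$. For $N\le5$ we do
obtain $O(\eps)$ after multiplying the bubbles by a factor $\kappa_\eps\to1$;
see \eqref{h1}.

b) The scales are printed there as being of order $\eps$. This agrees with our
statement for $N=3$ and fails for $N\ge4$. The rate $\eps^{1/(N-2)}$ is also the
one used in \cite{RVW}.

c) The indices $1$ and $2$ are interchanged in the printed part d). The order
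given here is the one that is proved in \cite[Section~4]{BDP}.
\end{remark}

The idea is to use the single radius $1/\sqrt3$. On a line through the origin,
the points $0,\pm1/\sqrt3$ have the mirror images $\infty,\pm\sqrt3$ with respect
to $\pa\cB$. Stereographic projection turns these six points into a regular
hexagon, and the method of images gives its vertices alternating signs. This
symmetry suggests that the three scales can be balanced exactly at this radius,
and that the nodal set of the limit profile just touches $\pa\cB$ there. Both
guesses are confirmed by substitution, in \eqref{id1} and \eqref{id2}. The four
inequalities of \cite{BDP} and the distinction of dimensions are then
unnecessary. So are the Hessian and the Morse indices.

The ansatz, the functions $\alpha,\beta,\psi$, the ratio $-\alpha'/2\beta'$ and
the use of monotonicity in the radius come from \cite{BDP}. Looking for sign
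changes of one explicit function is as in \cite{PRV}. The number $1/\sqrt3$
also occurs in \cite[Theorem~1.1]{RVW}, as an upper bound for the critical radii
of three negative bubbles. We know of no earlier use of \eqref{id1} and
\eqref{id2}, although our comparison with \cite{PRV,RVW} is limited to their
opening sections.

Section~\ref{setting} states the reduction. Section~\ref{existence} proves
a)--c), and Section~\ref{profile} proves d). A reader who grants the reduction,
as \cite{BDP} and \cite{RVW} do, may stop there. To make the note self-contained
and to justify the rates, we prove the reduction in Section~\ref{reduction}.
Besides standard elliptic theory we quote only the Poincar\'e--Miranda theorem
and the nondegeneracy of the bubble.

\section{Setting and reduction}\label{setting}

Up to a constant factor, the Green function of $\cB$ is
$$
G(x,y)=|x-y|^{-n}-H(x,y),\qquad H(x,y)=(|x|^2|y|^2+1-2x\cdot y)^{-n/2}.
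$$
For $q=(\la,\mu,\rho)\in\cM:=(0,\infty)^2\times(0,1)$ we put $\xi=\rho e_1$ and
\begin{align*}
w(x)&:=\la G(x,0)-\mu G(x,\xi)-\mu G(x,-\xi),\\
\alpha(\rho)&:=H(\xi,\xi)-G(\xi,-\xi)=(1-\rho^2)^{-n}-(2\rho)^{-n}+(1+\rho^2)^{-n},\\
\beta(\rho)&:=G(\xi,0)=\rho^{-n}-1.
\end{align*}
The next statement is a form of the usual reduction; compare
\cite{BLR,BMP,BDP2}.

\begin{proposition}\label{red}
There is a constant $k=k(N)>0$ with the following property. Let $Q\subset\cM$ be
compact. For small $\eps>0$ there are a continuous map $\Phi_\eps:Q\to\R^3$ and
functions $u_{\eps,q}\in H^1_0(\cB)\cap C^1(\overline\cB)$, $q\in Q$, even in
every variable, such that $u_{\eps,q}$ solves \eqref{pb} whenever
$\Phi_\eps(q)=0$. As $\eps\to0$, uniformly for $q\in Q$:
\begin{itemize}
\item[(i)] $\Phi_\eps(q)\to\big(\la^2+2\beta\la\mu-k,\ \
\alpha\mu^2+\beta\la\mu-k,\ \ \alpha'\mu^2+2\beta'\la\mu\big)$;
\item[(ii)] $u_{\eps,q}=PU_{\gamma,0}-PU_{\delta,\xi}-PU_{\delta,-\xi}+O(r_\eps)$
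in $H^1_0(\cB)$, where $\gamma^n=\la^2\eps$ and $\delta^n=\mu^2\eps$;
\item[(iii)] $\pa_\nu u_{\eps,q}/(\alpha_N\sqrt\eps)\to\pa_\nu w$ uniformly on
$\pa\cB$.
\end{itemize}
\end{proposition}

To describe the zeros of the limit in (i) we set $t:=\la/\mu$ and
\begin{align*}
h(t,\rho)&:=t^2+\beta(\rho)t-\alpha(\rho),\\
L(\rho)&:=-\frac{\alpha'(\rho)}{2\beta'(\rho)}
=\frac1{2^{n+1}}+\rho\Big(\frac{\rho}{1-\rho^2}\Big)^{n+1}
-\rho\Big(\frac{\rho}{1+\rho^2}\Big)^{n+1}.
\end{align*}
The first two components of the limit agree when $h(t,\rho)=0$, and the third
vanishes when $t=L(\rho)$. Clearly $\beta>0$, $\beta'<0$ and $L>0$, so
$\alpha'>0$. Hence
\begin{equation}\label{mono}
h\text{ is strictly increasing in $t>0$ and strictly decreasing in $\rho$.}
\end{equation}
Since $2\rho<1+\rho^2$, we also have
\begin{equation}\label{alpha}
\alpha(\rho)<(1-\rho^2)^{-n}.
\end{equation}

\section{Existence of the two solutions}\label{existence}

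Here we prove parts a), b) and c) of Theorem~\ref{main}. Let
$$
\rho_*:=\frac1{\sqrt3},\qquad t_*:=\Big(\frac{\sqrt3}2\Big)^n .
$$

\begin{lemma}\label{zeros}
The function $D(\rho):=h(L(\rho),\rho)$ has isolated zeros
$\rho_1\in(0,\rho_*)$ and $\rho_2\in(\rho_*,1)$ at which it changes sign.
\end{lemma}

We first show how the lemma produces the solutions.

\begin{proof}[Proof of Theorem~\ref{main} a), b), c)]
Use $s=\la^2+2\beta\la\mu$, $\tau=t/L(\rho)$ and $\rho$ as coordinates on $\cM$.
They range over $(0,\infty)^2\times(0,1)$. The map $\Phi_\eps$ has the same
zeros as
\begin{equation}\label{system}
\Big(\Phi_\eps^1,\ -\frac{\Phi_\eps^3}{\alpha'\mu^2},\
\frac{\Phi^1_\eps-\Phi^2_\eps}{\mu^2}\Big)
=\big(s-k,\ \tau-1,\ h(\tau L(\rho),\rho)\big)+o(1).
\end{equation}
Fix $i\in\{1,2\}$. Choose an interval $[\rho^-,\rho^+]\subset(0,1)$ around
$\rho_i$ that contains no other zero of $D$, so that $D(\rho^-)D(\rho^+)<0$.
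Choose $0<\eta<\min\{1,k\}$ so small that $h(\tau L(\rho^\pm),\rho^\pm)$ has the
sign of $D(\rho^\pm)$ for $|\tau-1|\le\eta$. Let $Q$ be the box
$$
|s-k|\le\eta,\qquad|\tau-1|\le\eta,\qquad\rho^-\le\rho\le\rho^+ .
$$
For small $\eps$ and $l=1,2,3$, the $l$-th component of \eqref{system} is
positive on one of the two faces orthogonal to the $l$-th axis and negative on
the other. The Poincar\'e--Miranda theorem \cite{Mi} states that a continuous
map with this property has a zero. Call it $q_{i,\eps}$.

The limit map vanishes in $Q$ only at the point $q_i=(\la_i,\mu_i,\rho_i)$ with
coordinates $(k,1,\rho_i)$. Therefore $q_{i,\eps}\to q_i$, and
$h(\la_i/\mu_i,\rho_i)=0$. By Proposition~\ref{red}, the function
$u_{i,\eps}:=u_{\eps,q_{i,\eps}}$ and its negative solve \eqref{pb}, and (ii)
gives the expansion in a) together with b) and c). The solutions are nonradial
because $|\nabla u_{i,\eps}|^2$ concentrates exactly at $0$ and $\pm\rho_ie_1$.
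\end{proof}

\begin{proof}[Proof of Lemma~\ref{zeros}]
Substitution gives $\alpha(\rho_*)=(3/2)^n-t_*+t_*^2$ and
$\beta(\rho_*)t_*=(3/2)^n-t_*$. Thus
\begin{equation}\label{id1}
h(t_*,\rho_*)=0 .
\end{equation}
Dropping the last term of $L$ and using $\rho_*/(1-\rho_*^2)=\sqrt3/2$, we find
$$
L(\rho_*)<\tfrac12\,(2^{-n}+t_*)<t_* .
$$
So $D(\rho_*)<0$ by \eqref{mono}. On the other hand, $D>L^2-\alpha$. The right
side is positive near $0$, where $\alpha<0$. It is positive near $1$ by
\eqref{alpha}, since $L^2\sim(1-\rho^2)^{-2n-2}$ there. Finally, $D$ is a nonzero
rational function and so has finitely many zeros.
\end{proof}

\section{The profile at the boundary}\label{profile}

Part d) is a consequence of the following lemma.

\begin{lemma}\label{sign}
Let $q\in\cM$ satisfy $h(t,\rho)=0$. If $\rho<\rho_*$, then $\pa_\nu w>0$ on
$\pa\cB$. If $\rho>\rho_*$, then $\pa_\nu w$ takes both signs on $\pa\cB$.
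\end{lemma}

\begin{proof}
By the formula for the Poisson kernel, $\pa_\nu w=n\mu\,\psi(x_1)$ on $\pa\cB$,
where
$$
\psi(x_1)=(1-\rho^2)\big[(1+\rho^2-2\rho x_1)^{-N/2}
+(1+\rho^2+2\rho x_1)^{-N/2}\big]-t .
$$
From $h(t,\rho)=0$ and \eqref{alpha} we get $t^2<\alpha<(1-\rho)^{-n}$. Hence
$\psi(1)>(1-\rho)^{-n-1}-t>0$. The function $\psi$ is even and convex, so its
minimum is
$$
\psi(0)=E(\rho)-t,\qquad E(\rho):=2(1-\rho^2)(1+\rho^2)^{-N/2}.
$$
Here $E$ is strictly decreasing, and
\begin{equation}\label{id2}
E(\rho_*)=\tfrac43\big(\tfrac34\big)^{N/2}=t_* .
\end{equation}
If $\rho<\rho_*$, then \eqref{mono} and \eqref{id1} give $t<t_*$, while
\eqref{id2} gives $t_*<E(\rho)$. Thus $\psi(0)>0$. If $\rho>\rho_*$, both
inequalities are reversed and $\psi(0)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} d)]
By Proposition~\ref{red}~(iii), $\pa_\nu u_{i,\eps}/(\alpha_N\sqrt\eps)$
converges uniformly to $\pa_\nu w$, with $w$ taken at $q=q_i$. Since
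$\rho_1<\rho_*<\rho_2$, Lemma~\ref{sign} gives the claim.
\end{proof}

\section{The proof of the reduction}\label{reduction}

We prove Proposition~\ref{red} with two known devices. We work with weighted
sup norms on a dilated domain, as in \cite{DFM}. We obtain the reduced
equations from local Poho\v{z}aev identities, as in \cite{PWY}. No expansion of
the energy and no derivative with respect to $q$ is needed. All estimates are
uniform for $q\in Q$, and ``even'' means even in every variable.

Let $p=2^*-1$, $f_\eps(s)=|s|^{p-1-\eps}s$, $R=\eps^{-1/n}$ and $\cB_R=R\cB$.
For $j\in\{-1,0,1\}$ put $\xi_j=j\rho e_1$, $a_0=\la$, $a_{\pm1}=-\mu$, and
$$
W_j(y)=\alpha_Na_j\big(|a_j|^{4/n}+|y-R\xi_j|^2\big)^{-n/2},\qquad
\omega(y)=\max_j\big(1+|y-R\xi_j|^2\big)^{-1/2}.
$$
Each $W_j$ is a bubble with a sign. Let $V\in H^1_0(\cB_R)$ solve
$-\Delta V=\sum_jf_0(W_j)$, and write $\|g\|_*=\sup_{\cB_R}\omega^{-3}|g|$.

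In $\cB_R$ we have $\eps+|W_j|\le C\omega^n$. Where $R\xi_j$ is the nearest
centre, the other two bubbles are $O(\eps)$. All three are $O(\eps)$ on
$\pa\cB_R$, so the maximum principle gives $V=W_j+O(\eps)$ in that region.
Moreover, $n(p-1)=4$, and $|f_\eps(s)-f_0(s)|\le C\eps|s|^{p-1}$ for bounded
$s$. For fixed $M$ and $\|\phi\|_\infty\le M\eps$ it follows that
\begin{equation}\label{err}
|f_\eps(V+\phi)+\Delta V|\le C_M\,\eps\,\omega^4,\qquad
\|f_\eps'(V+\phi)-f_0'(V)\|_*=o(1).
\end{equation}
For the second estimate, note that the difference is $O(\omega^{7/2})$ and tends
to zero uniformly. Finally, the inequality
$-\Delta(1+|y|^2)^{-1/4}\ge\frac14(1+|y|^2)^{-5/4}$ and the maximum principle
give
\begin{equation}\label{barrier}
|\phi|\le12\,\|\Delta\phi\|_*\,\omega^{1/2}\qquad\text{if $\phi=0$ on $\pa\cB_R$.}
\end{equation}

Define
$$
A_1v=\tfrac n2v+y\cdot\nabla v,\qquad
A_2v=\tfrac n2v+(y-R\xi_1)\cdot\nabla v,\qquad A_3v=\pa_1v,
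$$
and $Z_1=A_1W_0$, $Z_2=A_2W_1$, $Z_3=A_3W_1$. Fix a radial function
$\zeta\in C_c^\infty(\cB)$ with $\zeta\ge0$ and $\zeta(0)>0$. Let
$Y_1=\zeta Z_1$. For $l=2,3$ let $Y_l$ be the even function that equals
$\zeta(y-R\xi_1)Z_l$ for $y_1>0$.

The nondegeneracy theorem \cite{Rey,BE} states that, for $U=U_{\delta,0}$, every
solution $\phi\in\cD^{1,2}(\R^N)$ of $-\Delta\phi=pU^{p-1}\phi$ is a linear
combination of $\pa_1U,\dots,\pa_NU$ and $\frac n2U+y\cdot\nabla U$. It applies
to bounded solutions that are $O(|y|^{-1/2})$. Indeed, such a solution is the
Newtonian potential of $pU^{p-1}\phi$. Iterating this formula gives
$\phi=O(|y|^{-n})$, and then $\phi\in\cD^{1,2}(\R^N)$.

\begin{lemma}\label{linear}
For small $\eps$ and every even $g\in C(\overline{\cB_R})$ there are a unique
even $\phi\in C(\overline{\cB_R})$ and a unique $c\in\R^3$ such that
$$
-\Delta\phi=f_0'(V)\phi+g+\sum_lc_lY_l,\qquad\phi|_{\pa\cB_R}=0,\qquad
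\int\phi Y_l=0\quad(l=1,2,3).
$$
They satisfy $\|\phi\|_\infty+|c|\le C\|g\|_*$.
\end{lemma}

\begin{proof}
After inverting $-\Delta$, the system for $(\phi,c)$ is a compact perturbation
of the identity. By the Fredholm alternative it suffices to prove the estimate.

Suppose that $\|\phi\|_\infty+|c|=1$ and $\|g\|_*\to0$ along a sequence
$\eps\to0$. We may assume that $q$ and $c$ converge. By \eqref{barrier},
$|\phi|\le C\omega^{1/2}$. For $j=0,1$ translate $R\xi_j$ to the origin. Along a
subsequence, $\phi$ then converges locally uniformly to a bounded solution
$\phi_j=O(|y|^{-1/2})$ of
$$
-\Delta\phi_j-f_0'(W_j)\phi_j=\zeta Z\quad\text{in }\R^N,
$$
where $Z=c_1Z_1$ if $j=0$, and $Z=c_2Z_2+c_3Z_3$ if $j=1$.

The function $Z$ solves the homogeneous equation, with $Z=O(|y|^{-n})$ and
$\nabla Z=O(|y|^{-n-1})$. Testing with $Z$, cut off at a large radius $T$, gives
$\int\zeta Z^2=O(T^{-1/2})$. Hence the limit of $c$ is zero.

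By nondegeneracy and evenness, $\phi_0$ is now a multiple of $Z_1$, and $\phi_1$
is a combination of $Z_2$ and $Z_3$. The orthogonality conditions give
$\int\zeta\phi_j^2=0$, so $\phi_0=\phi_1=0$. Together with evenness and
$|\phi|\le C\omega^{1/2}$, this yields $\|\phi\|_\infty\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{red}]
\emph{Construction.} Apply Lemma~\ref{linear} with
$$
g=g(\phi):=f_\eps(V+\phi)+\Delta V-f_0'(V)\phi .
$$
By \eqref{err}, $\|g(0)\|_*\le C\eps$, and on the ball $\|\phi\|_\infty\le M\eps$
the map $g$ has Lipschitz constant $o(1)$ from $\|\cdot\|_\infty$ to
$\|\cdot\|_*$. For $M$ large and then $\eps$ small we obtain a contraction of
the even functions in this ball. Its fixed point $\phi$ and the corresponding
$c=O(\eps)$ depend continuously on $q$. By elliptic regularity, $v:=V+\phi$
belongs to $C^2(\overline{\cB_R})$ and depends continuously on $q$ in $C^1$. It
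solves
\begin{equation}\label{v}
-\Delta v=f_\eps(v)+\sum_lc_lY_l ,
\end{equation}
and \eqref{err} and \eqref{barrier} give
\begin{equation}\label{phi}
|\Delta\phi|\le C\eps\omega^4,\qquad|\phi|\le C\eps\omega^{1/2}.
\end{equation}
We define
$$
u_{\eps,q}(x):=R^{\frac2{p-1-\eps}}v(Rx)=\kappa_\eps R^{n/2}v(Rx),\qquad
\kappa_\eps=1+O(\eps|\log\eps|).
$$
This function solves \eqref{pb} if $c=0$.

\smallskip
\emph{Proof of} (ii). The map $v\mapsto R^{n/2}v(R\,\cdot)$ preserves the
Dirichlet norm and sends $V$ to
$PU_{\gamma,0}-PU_{\delta,\xi}-PU_{\delta,-\xi}$. By Sobolev's inequality and
\eqref{phi},
\begin{equation}\label{h1}
\|\nabla\phi\|_{L^2}\le C\eps\|\omega^4\|_{L^{\frac{2N}{N+2}}(\cB_R)}\le
C\begin{cases}
\eps,&N\le5,\\
\eps|\log\eps|^{2/3},&N=6,\\
\eps^{\frac{N+2}{2(N-2)}},&N\ge7.
\end{cases}
\end{equation}
With the bound for $\kappa_\eps-1$ this proves (ii).

\smallskip
\emph{Proof of} (iii). Fix $d>0$ so small that the balls $B(\xi_j,2d)$ are
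disjoint and lie in $\cB$ for all $q\in Q$. Outside the balls $B(\xi_j,d/2)$,
\eqref{phi} shows that $\eps^{-1}\phi(Rx)$ is $O(R^{-1/2})$ and has Laplacian
$O(R^{-2})$. It also vanishes on $\pa\cB$. Next, $\eps^{-1}W_j(Rx)$ tends to
$\alpha_Na_j|x-\xi_j|^{-n}$ with all derivatives away from $\xi_j$. Hence the
harmonic extension of its boundary values tends to $\alpha_Na_jH(x,\xi_j)$ in
$C^1(\overline\cB)$. Elliptic estimates now give
\begin{equation}\label{far}
w_\eps:=\frac{v(R\,\cdot)}{\alpha_N\eps}\to w\qquad\text{in }
C^1\Big(\overline\cB\setminus\bigcup_jB(\xi_j,d)\Big).
\end{equation}
Since $u_{\eps,q}=\kappa_\eps\alpha_N\sqrt\eps\,w_\eps$, this proves (iii).

\smallskip
\emph{Proof of} (i). Let $\Omega_1=B(0,Rd)$ and
$\Omega_2=\Omega_3=B(R\xi_1,Rd)$. Below, $j=0$ if $l=1$, and $j=1$ if $l=2,3$.
By \eqref{v},
$$
I_l:=\int_{\Omega_l}\big(-\Delta v-f_\eps(v)\big)A_lv
=\sum_mc_m\int_{\Omega_l}Y_m\,A_lv .
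$$
On balls of fixed radius around $R\xi_j$ we have $v-W_j\to0$ in $C^1$. So the
matrix on the right differs by $o(1)$ from $(\int_{\Omega_l}Y_mZ_l)_{l,m}$, which
is diagonal with positive entries independent of $\eps$. Therefore
$I_1=I_2=I_3=0$ implies $c=0$.

We now compute $I_l$ by the divergence theorem. With $\Sigma=\pa B(\xi_j,d)$,
\begin{align*}
\int_{\Omega_l}\Delta v\,A_lv&=\alpha_N^2\eps\int_\Sigma
\Big(d\,(\pa_\nu w_\eps)^2-\frac d2|\nabla w_\eps|^2
+\frac n2w_\eps\pa_\nu w_\eps\Big)\qquad(l=1,2),\\
\int_{\Omega_3}\Delta v\,A_3v&=\frac{\alpha_N^2\eps}R\int_\Sigma
\Big(\pa_\nu w_\eps\,\pa_1w_\eps-\frac12|\nabla w_\eps|^2\nu_1\Big).
\end{align*}
By \eqref{far} the two surface integrals converge to those of $w$. These do not
depend on $d$, because $w$ is harmonic in the punctured ball. Write
$w=a_j|x-\xi_j|^{-n}+w_j$ and let $d\to0$. The terms in $a_j^2$ integrate to
zero. With $\sigma=|\pa\cB|$, the two integrals of $w$ are therefore
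$$
-\tfrac12n^2\sigma\,a_jw_j(\xi_j)\qquad\text{and}\qquad
-n\sigma\,a_1\pa_1w_1(\xi_1).
$$

For the nonlinear terms, note that $v=O(\eps)$ on $\pa\Omega_l$. Since
$|v|\le C\omega^n$, dominated convergence gives
$\int_{\Omega_l}|v|^{2^*-\eps}\to S:=\int_{\R^N}U_{1,0}^{2^*}$. Hence, for
$l=1,2$,
$$
\int_{\Omega_l}f_\eps(v)A_lv
=\Big(\frac n2-\frac N{2^*-\eps}\Big)\int_{\Omega_l}|v|^{2^*-\eps}+O(R^{-N})
=-\frac{n^2S}{4N}\,\eps+o(\eps),
$$
while $\int_{\Omega_3}f_\eps(v)A_3v=O(R^{-N-1})=o(\eps/R)$. With
$k:=S/(2N\sigma\alpha_N^2)$ we conclude that
$$
\Phi_\eps:=-\frac{2\,(I_1,\,I_2,\,nRI_3)}{n^2\sigma\alpha_N^2\,\eps}\ \to\
\big(-\la w_0(0)-k,\ \ \mu w_1(\xi_1)-k,\ \ 2\mu\,\pa_1w_1(\xi_1)\big).
$$
The map $\Phi_\eps$ is continuous in $q$, and $c=0$ at its zeros. Finally, the
definitions and the symmetry of $G$ and $H$ give
$$
w_0(0)=-\la-2\beta\mu,\qquad w_1(\xi_1)=\alpha\mu+\beta\la,\qquad
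\pa_1w_1(\xi_1)=\tfrac12\alpha'\mu+\beta'\la .
$$
This proves (i).
\end{proof}

\begin{remark}\label{sharp}
We justify Remark~\ref{corr} a) and b); this is not used above. Let
$\|\cdot\|$ be the norm of $H^1_0(\cB)$. Consider any family of solutions
$u=\widetilde V+\varphi$ of \eqref{pb} with
$\widetilde V=PU_{\gamma,0}-PU_{\delta,\xi}-PU_{\delta,-\xi}$ and
$\|\varphi\|\to0$. Assume that $|\xi|$ stays away from $0$ and $1$, and that
$\gamma^n+\delta^n=O(\eps)$. This covers both versions of part b).

a) In the region nearest to a centre, $\widetilde V$ differs from the
corresponding signed bubble by $O(\sqrt\eps)$. The powers $p$ and $p-\eps$ of
each bubble have integral $O(\sqrt\eps)$. Hence
$$
\|\widetilde V\|^2=3S+O(\eps),\qquad
\int_\cB|\widetilde V|^{2^*-\eps}
=\big(\gamma^{n\eps/2}+2\delta^{n\eps/2}\big)S+O(\eps).
$$
The identity $\|u\|^2=\int_\cB|u|^{2^*-\eps}$ then gives
$3-\gamma^{n\eps/2}-2\delta^{n\eps/2}=O(\eps+\|\varphi\|)$. The left side is at
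least $\eps|\log\eps|$ for small $\eps$. So $\eps|\log\eps|\le C\|\varphi\|$,
and the remainder is never $O(\eps)$.

For the solutions of Theorem~\ref{main}, \eqref{far} shows in addition that
$$
-\eps^{-p/2}\Delta\varphi\to\alpha_N^p\Big(f_0(w)
-\sum_jf_0\big(a_j|x-\xi_j|^{-n}\big)\Big)
$$
locally uniformly away from the centres. The limit is unbounded near $0$,
because $w_0(0)\ne0$. Pairing with a fixed test function gives
$\eps^{p/2}\le C\|\varphi\|$. Thus $\|\varphi\|$ has exactly the order $r_\eps$.

b) Let $\vartheta\in C_c^\infty(\cB)$ equal $1$ on a fixed neighbourhood of the
centres. Multiply \eqref{pb} by $\vartheta\,(\frac n2u+x\cdot\nabla u)$ and
integrate by parts. This gives
$$
\Big(\frac N{2^*-\eps}-\frac n2\Big)\int_\cB\vartheta|u|^{2^*-\eps}
\le C\int_{\operatorname{supp}\nabla\vartheta}
\big(|\nabla u|^2+u^2+|u|^{2^*-\eps}\big),
$$
whence $\eps\le C(\gamma^n+\delta^n+\|\varphi\|^2)$. Since $r_\eps^2=o(\eps)$,
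scales of order $\eps$ are incompatible with a remainder $O(r_\eps)$ when
$N\ge4$.
\end{remark}

\end{document}
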